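\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sel}{Sel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Selmer groups of Mordell curves and ideal class groups of division fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

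\begin{abstract}
Let $\phi$ be the endomorphism $1-\zeta_3$ of $E_a:y^2=x^3+a$. For every $a\in\Q^*$ we determine the dimension of the $\phi$-Selmer group over $\Q(\zeta_3)$ from the root number and an $S$-class group of $\Q(E_a[3])$. This removes both hypotheses from a theorem of Jha, Majumdar and Shingavekar. We also find the optimal form of their bounds in terms of $\Q(\zeta_3,\sqrt a)$, and we prove an exact formula for the Jacobian of $y^2=x^p+a$, valid for all odd primes $p$ and all $a$. Finally, we relate the $3$-Selmer group to $K_2$ of $\Q(E_a[3])$ and give applications to cube sums.
\end{abstract}

\maketitle

\section*{Introduction}

The Selmer group of an isogeny and the dual of a suitable ideal class group sit in the same Galois cohomology group, and their local conditions agree at almost every prime. This has been exploited by Brumer--Kramer \cite{bk}, Schaefer \cite{sc1}, Li \cite{li}, Prasad--Shekhar \cite{ps} and many others. The error in such a comparison usually grows with the number of bad primes. For the Mordell curves $E_a:y^2=x^3+a$, the $3$-isogeny Selmer groups were described in terms of cubic fields by Satg\'e \cite{sa}, and their statistics are studied in \cite{bes,ch,ks}.

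Let $K=\Q(\zeta_3)$, $L_a=K(\sqrt a)$ and $\phi=1-\zeta_3\in\mathrm{End}_K(E_a)$. Let $S_a$ be the set of primes $\q$ of $K$ with $a\in K_\q^{*2}$ and $6\nmid\upsilon_\q(4a)$. For $a\notin K^{*2}$, Jha, Majumdar and Shingavekar \cite[\S3]{jms} bound $\dim\Sel^\phi(E_a/K)$ from below by the $3$-rank $h^3_{S_a(L)}$ of the $S_a$-class group of $L_a$. Their upper bounds exceed this by at least $2|S_a|+1$. In particular, \emph{if $a\notin K^{*2}$ and $S_a=\emptyset$}, the dimension is $h^3_L$ or $h^3_L+1$, where $h^3_L$ is the $3$-rank of $Cl(L_a)$, and the root number $w(E_a)$ of $E_a/\Q$ decides which. See \cite{ak} for related results over other base fields.

We show that both hypotheses can be dropped if $L_a$ is replaced by the $3$-division field $F_a=K(\sqrt[6]{4a})$. Let $Cl_S(F_a)$ be the class group of $F_a$ modulo the primes above $S_a$, and put
$$h(a)=\dim\Hom_{\Gal(F_a/K)}\big(Cl_S(F_a),E_a[\phi]\big).$$
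If $\sigma$ generates $\Gal(F_a/K)$, this is the $3$-rank of $Cl_S(F_a)/(1+\sigma)$ when $a\notin K^{*2}$, and of $Cl_S(F_a)/(1-\sigma)$ when $a\in K^{*2}$.

\begin{theorem}\label{A}
For every $a\in\Q^*$, the integer $n=\dim\Sel^\phi(E_a/K)-\dim E_a(K)[\phi]$ satisfies
$$n\in\{h(a),\,h(a)+1\}\qquad\text{and}\qquad(-1)^n=w(E_a).$$
\end{theorem}

The change of field cannot be avoided. The next result gives the best bounds that $L_a$ can provide.

\begin{theorem}\label{B}
If $a\notin K^{*2}$, then
$$h^3_{S_a(L)}\le\dim\Sel^\phi(E_a/K)\le h^3_{S_a(L)}+|S_a|+1.$$
Conversely, let $L\supset K$ be any biquadratic field, let $s\ge0$ and let $0\le i\le s+1$. There are infinitely many curves $E_a$ with
$$L_a=L,\qquad|S_a|=s,\qquad h^3_{S_a(L)}=h^3_L,\qquad\dim\Sel^\phi(E_a/K)=h^3_L+i.$$
If $s$ is even, one set $S_a$ serves for all $i$.
\end{theorem}

Behind Theorem \ref{A} is an exact formula, which holds for the Jacobian $J_a$ of $y^2=x^p+a$ for any odd prime $p$. Take $K=\Q(\zeta_p)$, $\phi=1-\zeta_p$, $g=(p-1)/2$, and define $S_a$, $F_a$ with $2p$ in place of $6$. Write $a=(-p)^ma_0$ with $a_0$ a $p$-adic unit, and put $q=(a_0^{p-1}-1)/p$. Define $T_a\subset\{1,\dots,p-1\}$ by
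\begin{equation}\label{T}
T_a=\begin{cases}
\{m,2m,\dots,gm\}\bmod p,&\text{if }p\nmid m,\\
\{g\}\cup\{g+2,\dots,p-1\},&\text{if $p\mid m$ and $a_0q$ is a nonzero square modulo $p$},\\
\{g+1,\dots,p-1\},&\text{otherwise.}
\end{cases}
\end{equation}
This set contains exactly one of $j$ and $p-j$ for each $j$. Let $\omega$ be the mod $p$ cyclotomic character, $\chi$ the character of $\Q(\sqrt a)$, and $\theta_j=\chi\omega^{mg+j}$. Put
$$h_j=\dim\Hom_{\Gal(F_a/\Q)}\big(Cl_S(F_a),\F_p(\theta_j)\big).$$
Let $e_j$ be $1$ or $0$ according as $\theta_j$ is even or odd. Let $s_j$ be the number of rational primes $\ell$ below $S_a$ such that $\theta_j$ is trivial on $G_{\Q_\ell}$.

\begin{theorem}\label{C}
For every odd prime $p$ and every $a\in\Q^*$,
$$\dim\Sel^\phi(J_a/K)=c_a+\sum_{j\in T_a}\big(2h_j+e_j+s_j-s_{p-j}\big).$$
Here $c_a=0$ if $a\notin K^{*2}$, and $c_a=-1$ if $a\in K^{*2}$ and $1\notin T_a$. If $a\in K^{*2}$ and $1\in T_a$, then $c_a=3$ when $F_a\ne K$ and $c_a=1$ when $F_a=K$.
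\end{theorem}

Earlier formulas for this dimension are due to Faddeev \cite{fa} for a quotient of the Fermat curve, to Stoll \cite{st1,st2} for $p\nmid a$ under further hypotheses, and to Shu \cite{sh}, whose work on twisted Fermat quotients covers certain squares $a$ when $p$ is regular. Wang \cite{wa} has recently given two-sided bounds for superelliptic Jacobians. For our curves his local hypothesis forces $S_a=\emptyset$.

We return to $p=3$, with $\p=(1-\zeta_3)$. The upper bound for $\dim\Sel^3(E_a/K)$ in \cite{jms} is more than twice the lower bound obtained there from class groups. For the exact value we use a twisted wild kernel $\cW_a$, a finite $\Z_3[\zeta_3]$-module built from $K_2$ of $F_a$ (Definition \ref{defW}).

\begin{theorem}\label{D}
Suppose that $4a\notin K_\p^{*6}$. For $n=1,2$ put $\rho_n=\dim\phi^{n-1}\cW_a/\phi^n\cW_a$, and let $r_n$ be the element of $\{\rho_n,\rho_n+1\}$ with $(-1)^{r_n}=w(E_a)$. Then
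$$\dim\Sel^3(E_a/K)=r_1+r_2+\dim E_a(K)[3].$$
\end{theorem}

For every $a\notin K^{*2}$, the whole $3^\infty$-Selmer group is determined in the same way by a quotient of the class groups in the $3$-division tower (Theorem \ref{higher}). One family escapes both statements, so that we do not determine its $3$-Selmer group: the curves $x^3+y^3=D$ with $D\equiv\pm1\pmod 9$.

The main observation is that at a prime $\q\nmid p$ in $S_a$, the Kummer image is spanned by $4a$. The Selmer condition there is thus the condition of splitting over $F_a$. At the prime above $p$ we find the position of the Kummer image in the unit filtration. When $p\mid m$ this is essentially the computation of \cite{fa,st1,st2,sh}, and for $p=3$ the local conditions are classical \cite{sa}. When $p\nmid m$ we use points near infinity over tamely ramified extensions. It turns out that in each dual pair of eigenspaces, one is exactly a class group; duality, in the spirit of Cassels \cite{ca}, then gives the other. The examples for Theorem \ref{B} are built one prime at a time, following Mazur--Rubin \cite{mr}. For the higher Selmer groups we pass through the fine Selmer group, whose links with class groups and with the usual Selmer group are studied in \cite{cs,wu}. A different connection between $K_2$ and CM curves, for congruent numbers, is due to Qin \cite{qi}.

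In \S\ref{setup} we recall the descent, and in \S\ref{ant} we express the class group by local conditions. The four theorems are proved in \S\ref{selmer}. In \S\ref{apps} we express the Selmer rank of $x^3+y^3=D$ through the class group of $\Q(\sqrt[3]D)$, and we restate Vandiver's conjecture in terms of a Selmer group.

\section{The Basic Set-up}\label{setup}

\noindent{\bf Notation:} Unless stated otherwise, $p$ is any odd prime and $a\in\Q^*$. We keep the notation introduced before Theorem \ref{C}, and write $S=S_a$, $F=F_a$, $T=T_a$.
\begin{itemize}
\item Dimensions are over $\F_p$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.
\item $\Delta=\Gal(K/\Q)$, $\q$ is a finite prime of $K$, and $\p$ is the prime above $p$. We fix $\varpi\in K_\p$ with $\varpi^{p-1}=-p$, so that $\Delta$ acts on $\varpi$ through the Teichm\"uller lift of $\omega$.
\item $C$ is the smooth projective curve $y^2=x^p+a$, on which $\zeta_p$ acts through $x$. The module $M=J_a[\phi]$ is generated by $(0,\sqrt a)-\infty$, so $M\cong\F_p(\chi)$.
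\item For a $K$-algebra $k$ we put $k[\alpha]=k[X]/(X^2-a)$, with $\alpha$ the class of $X$. If $k$ is a field, $V(k)$ is the kernel of the norm $k[\alpha]^*/k[\alpha]^{*p}\to k^*/k^{*p}$.
\item $\theta|_\ell$ is the restriction of a character $\theta$ to $G_{\Q_\ell}$.
\end{itemize}

Kummer theory gives $V(k)=H^1(k,M\otimes\mu_p)\cong H^1(k,M)$. Let $W(k)\subset V(k)$ be the image of $J_a(k)/\phi J_a(k)$, and let $W_\q=W(K_\q)$. The group $\Sel^\phi(J_a/K)$ consists of the classes in $H^1(K,M)$ that lie in $W_\q$ for every $\q$.

\begin{proposition}\label{kummer}
Let $k\supset K$ be a field, and put $f=(y-\alpha)/(y+\alpha)$.
\begin{enumerate}
\item If $k'$ is a finite \'etale $k$-algebra and $Q\in C(k')$ is an affine point with $x(Q)$ invertible, then $N_{k'/k}f(Q)\in W(k)$.
\item If $a\in k^{*2}$, either projection identifies $V(k)$ with $k^*/k^{*p}$, and $4a\in W(k)$.
\item $\dim W_\q=[a\in K_\q^{*2}]+g\,[\q=\p]$, and $W_\q$ is its own annihilator under local Tate duality.
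\end{enumerate}
\end{proposition}

\begin{proof}
Apply \cite[Theorem 2.3, Proposition 3.3]{sc2} to $x^p=y^2-a$: the Kummer map is evaluation of $y-\alpha$, with no contribution from $\infty$. Since $f=(y-\alpha)^2/x^p$, we get (1). The point $(0,-\sqrt a)$ gives the value $-2\sqrt a$, whence (2). The dimension is \cite[Corollary 3.6]{sc2}. The last statement is local duality for abelian varieties \cite[I.3]{mi}, as the dual $1-\zeta_p^{-1}$ of $\phi$ is a unit multiple of $\phi$.
\end{proof}

The $\theta_j$, for $j$ modulo $p-1$, are the characters $G_\Q\to\F_p^*$ that agree with $\chi$ on $G_K$. The character $\theta_0|_p$ is that of $\Q_p(\sqrt{a_0})$, and the Cartier dual of $\theta_j$ is $\theta_{p-j}$. By Shapiro's lemma,
\begin{equation}\label{shapiro}
H^1(K,M)=\bigoplus_jH^1(\Q,\theta_j),\qquad\bigoplus_{\q\mid\ell}H^1(K_\q,M)=\bigoplus_jH^1(\Q_\ell,\theta_j).
\end{equation}
These are the decompositions into $\Delta$-eigenspaces. If $\Delta$ acts on $V(K)$ and $V(K_\p)$ fixing $\alpha$, then the $\omega^i$-eigenspace is the summand of the character $\chi\omega^{1-i}$.

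The inclusion $M\subset J_a$ is defined over $\Q$. Hence $\bigoplus_{\q\mid\ell}W_\q$ and $\Sel^\phi(J_a/K)$ are $\Delta$-stable; call their components $W_\ell(\theta_j)$ and $\Sel(\theta_j)$. By Proposition \ref{kummer}(3), $W_\ell(\theta_{p-j})$ is the annihilator of $W_\ell(\theta_j)$. The Greenberg--Wiles formula \cite[(8.7.9)]{nsw} therefore reads
\begin{equation}\label{GW}
\dim\Sel(\theta_j)-\dim\Sel(\theta_{p-j})=[\theta_j=1]-[\theta_j=\omega]-e_j+\sum_\ell\big(\dim W_\ell(\theta_j)-[\theta_j|_\ell=1]\big).
\end{equation}

\section{Some algebraic number theory}\label{ant}

We often use the fact that the cohomology of an abelian group with values in a $p$-primary module vanishes if some element acts as $-1$.

\begin{defn}
Let $U_\q\subset H^1(K_\q,M)$ consist of the classes whose restriction to a completion of $F$ above $\q$ is unramified if $\q\notin S$, and trivial if $\q\in S$. Let $\Sel_U\subset H^1(K,M)$ be cut out by these conditions. We write $U_\ell(\theta_j)$ and $\Sel_U(\theta_j)$ for the components under \eqref{shapiro}.
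\end{defn}

\begin{lemma}\label{U}
If $a\notin K_\q^{*2}$, then $U_\q=0$. If $\q\in S$, then $U_\q$ is the line $\langle4a\rangle$. Otherwise $U_\q$ is spanned by $4a$ and the unramified line.

Suppose that $a\in K_\q^{*2}$ and $\q\mid\ell$. The unramified line comes from $H^1(\Q_\ell,\theta_j)$ if and only if $\theta_j|_\ell=1$. The class $4a$, if nontrivial, comes from it if and only if $\theta_j|_\ell=\omega|_\ell$.
\end{lemma}

\begin{proof}
The classes in $U_\q$ are inflated from the abelian group $\Gal(FK_\q^{\rm ur}/K_\q)$. If $a\notin K_\q^{*2}$, an element of this group acts on $M$ as $-1$. Otherwise the action is trivial and $FK_\q=K_\q(\sqrt[p]{4a})$, which gives the description of $U_\q$. In this case $H^1(\Q_\ell,\theta_j)$ is the group of $\Gal(K_\q/\Q_\ell)$-equivariant homomorphisms $G_{K_\q}\to\F_p(\theta_j)$. Now $\Gal(K_\q/\Q_\ell)$ acts trivially on $\Gal(K_\q^{\rm ur}/K_\q)$, and through $\omega$ on $\Gal(K_\q(\sqrt[p]{4a})/K_\q)$.
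\end{proof}

\begin{proposition}\label{class}
For every $j$, we have $\dim\Sel_U(\theta_j)=h_j+[\theta_j=\omega\text{ and }F\ne K]$.
\end{proposition}

\begin{proof}
Let $G=\Gal(F/K)$. By class field theory, $\Sel_U$ is the preimage of $\Hom_G(Cl_S(F),M)$ under the $\Delta$-equivariant restriction map $H^1(K,M)\to\Hom_G(G_F,M)$. If $a\notin K^{*2}$ or $F=K$, then $H^1(G,M)=H^2(G,M)=0$, and restriction is an isomorphism.

In the remaining case $G$ has order $p$ and acts trivially on $M$. The kernel of restriction is spanned by $4a\in H^1(\Q,\omega)$. A nonzero element of $\Hom_G(Cl_S(F),M)$ cuts out an unramified extension $F'/F$ which is Galois of degree $p^2$ over $K$. As $4a\notin\Q^{*p}$, some $\q$ has $p\nmid\upsilon_\q(4a)$. Its inertia group in $\Gal(F'/K)$ maps isomorphically onto $G$. Thus $\Gal(F'/K)\cong(\Z/p)^2$, and our homomorphism extends to $G_K$.
\end{proof}

Next we recall the structure of the units in an unramified extension $k'$ of $K_\p$. Every unit congruent to $1$ modulo $\varpi^{p+1}$ is a $p$-th power, and $(1+c\varpi)^p\equiv1+(c^p-c)\varpi^p\pmod{\varpi^{p+1}}$ for $c\in\OO_{k'}$. In particular, for $b\in\OO_{k'}$ with residue $\bar b$,
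\begin{equation}\label{trace}
1+b\varpi^p\in k'^{*p}\iff\bar b\text{ has trace $0$ over }\F_p.
\end{equation}
Put $\alpha_0=\alpha\varpi^{-mg}$. Then $\alpha_0^2=a_0$, so $K_\p[\alpha]=K_\p[\alpha_0]$ is unramified over $K_\p$.

\begin{defn}
Let $V^0=V(K_\p)$. For $i\ge1$, let $V^i$ be the subspace of classes represented in $1+\varpi^i\OO_{K_\p}[\alpha_0]$. An element of $V^i\setminus V^{i+1}$ is said to have level $i$.
\end{defn}

\begin{lemma}\label{levels}
We have $V^{p+1}=0$. The quotient $V^i/V^{i+1}$ has dimension $1$ for $1\le i\le p-1$, and dimension $[a\in K_\p^{*2}]$ for $i=0,p$. For $i\ge1$ it is generated by any class represented by a unit congruent to $1+u\alpha_0\varpi^i$ modulo $\varpi^{i+1}$, with $u\in\Z_p^*$. If $a\in K_\p^{*2}$, then $V^p$ is the unramified line.

Moreover, $\dim W_p(\theta_j)$ is the number of levels $i\equiv1-j\pmod{p-1}$ that occur in $W_\p$.
\end{lemma}

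\begin{proof}
The first assertions follow from the facts just recalled, on taking the part of each graded piece where $\alpha_0\mapsto-\alpha_0$ acts as $-1$. The group $\Delta$ acts on $\alpha_0\varpi^i$ through $\omega^{i-mg}$, and hence on $V^i/V^{i+1}$ through the same character for $i\ge1$. This also holds for $i=0$, because $\Delta$ permutes the two factors of a split algebra $K_\p[\alpha_0]$ through $\omega^{mg}$. So level $i$ belongs to the character $\chi\omega^{1-i+mg}=\theta_{1-i}$. Taking eigenspaces is exact, and the last assertion follows.
\end{proof}

\section{Selmer Groups}\label{selmer}

\subsection{Local Theory}

\subsubsection{\bf The primes $\q\nmid p$}

\begin{lemma}\label{away}
For $\q\nmid p$ we have $W_\q=U_\q$. If $a\notin K_\q^{*2}$, then $H^1(K_\q,M)=0$. If $a\in K_\q^{*2}$ and $\q\notin S$, then $J_a$ has good reduction at $\q$ and $W_\q$ is the unramified line.
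\end{lemma}

\begin{proof}
If $a\notin K_\q^{*2}$, then $W_\q=0$ is its own annihilator. Otherwise $W_\q$ is a line containing $4a$, which settles the case $\q\in S$. If $\q\notin S$, the substitution $y=\sqrt a\,(2u+1)$ and a rescaling of $x$ turn $C$ into $u^2+u=cx^p$ with $c$ a unit. This model has good reduction, also when $\q\mid2$. So $W_\q$ is the unramified line. It contains $4a$, and hence equals $U_\q$.
\end{proof}

\subsubsection{\bf The prime $\p\mid p$}
Note that $\p\in S$ if and only if $a\in K_\p^{*2}$ and $p\nmid m$.

\begin{proposition}\label{atp}
The set of levels that occur in $W_\p$ is $T$ if $a\notin K_\p^{*2}$, is $T\cup\{0\}$ if $\p\in S$, and is $T\cup\{p\}$ otherwise.
\end{proposition}

\begin{proof}
In each case the stated set has $\dim W_\p$ elements. It is therefore enough to produce an element of each of these levels. Write $k=K_\p$.

\emph{Case $p\nmid m$.} If $\p\in S$, then $4a$ has level $0$. Fix $1\le i\le g$, and let $j\in T$ be the residue of $im$. Put $e=p-2i=2n+1$. Since $emg\equiv j\pmod p$, there is an integer $b$ with $emg+pb=j$. Let $k'=k[t]/(t^e-\varpi^b)$ and $z=\alpha t^p\in k'[\alpha]$. Then
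$$z^e=a_0^n\alpha_0\varpi^j,$$
so $z$ is topologically nilpotent. As $z^2=at^{2p}\in k'$, we obtain a point $Q=(t^{-2},\,t^{-p}\sqrt{1+z^2})$ of $C(k')$. It satisfies $f(Q)=\Phi(z)$, where
$$\Phi(Z)=\frac{\sqrt{1+Z^2}-Z}{\sqrt{1+Z^2}+Z}\in1+Z\Z_p[[Z]],\qquad\frac{\Phi'(Z)}{\Phi(Z)}=\frac{-2}{\sqrt{1+Z^2}}.$$
Since $e$ is prime to $p$, we have $N_{k'/k}f(Q)=\Psi(z)$ with $\Psi(Z)=\prod_{\xi^e=1}\Phi(\xi Z)\in1+Z^e\Z_p[[Z^e]]$. The coefficient of $Z^e$ in $\Psi$ is $e$ times the one in $\log\Phi$, namely
$$-2\binom{-1/2}{n}=-2(-4)^{-n}\binom{2n}{n}.$$
This is a $p$-adic unit, because $2n<p$. So $N_{k'/k}f(Q)\in W_\p$ has level $j$.

\emph{Case $p\mid m$.} Rescaling $x$ and $y$ by powers of $\varpi$, we may assume that $C$ is $y^2=x^p+a_0$ and $f=(y-\alpha_0)/(y+\alpha_0)$. Let $k'/k$ be the unramified quadratic extension. Up to a $(p-1)$-st root of unity, $a_0\equiv1+q\varpi^{p-1}\pmod{p^2}$. Since $2(p-1)\ge p+1$, an element $y\in\varpi^g\OO_{k'}$ is the ordinate of a point of $C(k')$ if and only if
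$$u(y)=1+q\varpi^{p-1}-y^2/a_0$$
is a $p$-th power in $k'$.

Put $\beta=0$ if $p\mid q$, and $\beta=\sqrt{a_0q}\in k'$ otherwise. Let $y_0=\beta\varpi^g$, and $y_i=y_0+\varpi^i$ for $g+1\le i\le p$. Modulo $\varpi^{p+1}$,
$$u(y_0)\equiv1,\qquad u(y_i)\equiv1-2a_0^{-1}\beta\varpi^{g+i}.$$
Hence there are points $Q_i\in C(k')$ with ordinate $y_i$ for $i=0$ and for $g+2\le i\le p$. If $a_0q$ is not a nonzero square modulo $p$, then $\bar\beta$ has trace $0$, and by \eqref{trace} there is also a point $Q_{g+1}$. For these $i\ge g+1$,
$$N_{k'/k}\big(f(Q_i)/f(Q_0)\big)\equiv1-4a_0^{-1}\alpha_0\varpi^i\pmod{\varpi^{i+1}}.$$
This has level $i$, except when $i=p$ and $a\notin k^{*2}$. Finally, if $a_0q$ is a nonzero square modulo $p$, then $\beta\in\Z_p^*$. In that case $N_{k'/k}f(Q_0)\equiv1-4a_0^{-1}\beta\alpha_0\varpi^g\pmod{\varpi^{g+1}}$ has level $g$.
\end{proof}

\begin{corollary}\label{compare}
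We have $U_\p\subset W_\p$ and $\dim W_\p/U_\p\le g$. For $j\in T$ and every prime $\ell$ we have $W_\ell(\theta_j)=U_\ell(\theta_j)$. This space has dimension $[\theta_{p-j}|_\ell=1]$ if $\ell$ lies below $S$, and $[\theta_j|_\ell=1]$ otherwise.
\end{corollary}

\begin{proof}
The inclusion follows from Lemma \ref{U} and Propositions \ref{kummer}(2) and \ref{atp}. The bound holds because $\dim U_\p\ge[a\in K_\p^{*2}]$. For $\ell\ne p$ the remaining claims follow from Lemmas \ref{U} and \ref{away}.

Let $\ell=p$ and $j\in T$. The level $p-j$ does not occur in $W_\p$. By Lemma \ref{levels}, $W_p(\theta_j)$ is therefore zero except in two cases. If $\p\in S$ and $j=1$, it is the line $\langle4a\rangle$. If $a\in K_\p^{*2}$, $\p\notin S$ and $j=p-1$, it is the unramified line. Both lines lie in $U_\p$, and the dimensions are as stated.
\end{proof}

\subsection{The exact formula for the $\phi$-Selmer group}

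\begin{proof}[Proof of Theorem \ref{C}]
Let $j\in T$. By Corollary \ref{compare}, $\Sel(\theta_j)=\Sel_U(\theta_j)$. Proposition \ref{class} and formula \eqref{GW} now give
\begin{align}
\dim\Sel(\theta_j)&=h_j+[\theta_j=\omega\text{ and }F\ne K],\notag\\
\dim\Sel(\theta_{p-j})&=\dim\Sel(\theta_j)+e_j+s_j-s_{p-j}+[\theta_j=\omega]-[\theta_j=1].\label{dual}
\end{align}
As $j$ runs over $T$, the characters $\theta_j$ and $\theta_{p-j}$ run over all the components exactly once. The brackets vanish unless $a\in K^{*2}$, in which case $\theta_1=\omega$ and $\theta_{p-1}=1$. Summing gives the formula.
\end{proof}

For the rest of \S\ref{selmer} we take $p=3$. Let $\OO=\Z_3[\zeta_3]$ and $B=E_a[3^\infty]\cong K_\p/\OO$. Let $\cS\subset H^1(K,B)$ be the $3^\infty$-Selmer group. The fine Selmer group $\cR\subset\cS$ consists of the classes that are trivial at every prime. For a cofinitely generated $\OO$-module $N$, put $r_n(N)=\dim(\phi^{n-1}N)[\phi]$. These numbers determine $N$. The exact sequence $0\to B(K)/\phi^n\to\Sel^{\phi^n}(E_a/K)\to\cS[\phi^n]\to0$ gives
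\begin{equation}\label{r12}
\begin{aligned}
\dim\Sel^\phi(E_a/K)&=r_1(\cS)+\dim E_a(K)[\phi],\\
\dim\Sel^3(E_a/K)&=r_1(\cS)+r_2(\cS)+\dim E_a(K)[3].
\end{aligned}
\end{equation}

\begin{proposition}\label{parity}
For all $n\ge1$ we have $(-1)^{r_n(\cS)}=w(E_a)$ and $r_n(\cS)-r_n(\cR)\in\{0,1\}$.
\end{proposition}

\begin{proof}
Let $r$ be the $\OO$-corank of $\cS$, and let $N$ be the quotient of $\cS$ by its maximal divisible submodule. The Cassels--Tate pairing $\langle\,,\rangle$ on $N$ is nondegenerate and alternating. By functoriality it is invariant under complex conjugation $c$, and the adjoint of $\gamma\in\OO$ is $\bar\gamma$. Hence $(x,y)=\langle x,cy\rangle$ is nondegenerate and alternating, and $(\phi x,y)=(x,\phi y)$.

For each $i$, pairing $\phi^ix$ with $\phi^iy$ by $(\phi^ix,y)$ then defines a nondegenerate alternating form on $\phi^iN$. So every $\phi^iN$ has square order, and $r_n(\cS)=r+r_n(N)\equiv r\pmod2$. Since $\sqrt{-3}$ interchanges the eigenspaces of $c$, the number $r$ is also the $\Z_3$-corank of the $3^\infty$-Selmer group of $E_a/\Q$. Thus $(-1)^r=w(E_a)$ by the $3$-parity theorem \cite[Theorem 1.4]{dd}.

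The group $E_a(K_\q)\otimes\Q_3/\Z_3$ vanishes for $\q\ne\p$ and is isomorphic to $K_\p/\OO$ for $\q=\p$. So $\cS/\cR$ embeds in $K_\p/\OO$. Its quotient $\phi^{n-1}\cS/\phi^{n-1}\cR$ has $\phi$-torsion of dimension at most $1$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{r12}, $n=r_1(\cS)$, so Proposition \ref{parity} gives the sign. By Lemma \ref{away} and Corollary \ref{compare}, $\Sel_U$ is a subspace of $\Sel^\phi(E_a/K)$ of codimension at most $1$. If $F\ne K$, then $\dim\Sel_U=h(a)+\dim E_a(K)[\phi]$ by Proposition \ref{class}, and we are done. If $F=K$, then $\dim\Sel_U=h(a)=0$ and $\dim E_a(K)[\phi]=1$, which forces $n=0$.
\end{proof}

\subsection{Optimal bounds in terms of $L_a$}

\begin{proof}[Proof of Theorem \ref{B}]
Write $L=L_a$. Since $K$ has class number $1$, the generator of $\Gal(L/K)$ acts on $Cl_S(L)$ as $-1$. So $\Hom(Cl_S(L),M)$ is a subspace of $H^1(K,M)$. It lies in $\Sel_U$, which gives the lower bound.

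By Lemma \ref{away} and Proposition \ref{atp}, a Selmer class is represented by an element of $L^*$ whose valuations outside $S$ are divisible by $3$. The group of all such classes in $L^*/L^{*3}$ is an extension of $Cl_S(L)[3]$ by $\OO_{L,S}^*/\OO_{L,S}^{*3}$. Only the $(-1)$-eigenspace of $\Gal(L/K)$ is relevant. As the primes of $S$ split in $L$, this eigenspace of $\OO_{L,S}^*/\OO_{L,S}^{*3}$ has dimension $(2|S|+2)-(|S|+1)=|S|+1$. This gives the upper bound.

For the converse, write $L=K(\sqrt d)$ with $d$ square-free and prime to $3$, and put $h=h_L^3$.

\emph{Step 1: the available local conditions.} Let $b$ be a positive square-free integer prime to $6d$, all of whose prime factors in $K$ split in $L$. Let $r\nmid 6db$ be a prime with $r\equiv1\pmod3$ and $(\frac dr)=-1$, and put $a=16d^3b^2r^2$. Then $M$ depends only on $d$, and $S_a$ is the set of primes dividing $b$. Outside $3b$ the Selmer condition is the unramified one, and $W_\q=\langle br\rangle$ for $\q\mid b$. By Lemma \ref{levels} and Proposition \ref{atp}, $W_\p$ depends only on $T_a$. By \eqref{T}, $T_a=\{1\}$ if $a\equiv5,7\pmod9$, and $T_a=\{2\}$ otherwise.

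If $\ell\mid b$ and $\ell\equiv2\pmod3$, the condition at $\ell$ is $\langle\ell\rangle$ for every $r$. If $\ell\mid b$ and $\ell\equiv1\pmod3$, then $W_\ell(\theta_1)$ is the line $\langle br\rangle\subset\Q_\ell^*/\Q_\ell^{*3}$, and $W_\ell(\theta_2)$ is its annihilator. By Dirichlet's theorem we can choose $r$ so as to prescribe, independently, the set $T_a$ and, for each $\ell\equiv1\pmod3$ dividing $b$, any of the three ramified lines as $W_\ell(\theta_1)$. Each choice is realized by infinitely many $r$.

\emph{Step 2: $s=0$.} Take $b=1$. For both choices of $T_a$ the dimension lies in $\{h,h+1\}$. The two dimensions have different parities by Theorem \ref{C}, since $e_1\ne e_2$. So both values occur.

\emph{Step 3: adding a prime.} Given $b$, let $\Sigma$ be the set of places of $K$ dividing $6db\infty$. Let $H/L$ be the extension cut out by $H^1(G_{K,\Sigma},M)$. It is finite, and Galois over $\Q$. Take $\ell\nmid6db$ whose Frobenius in $\Gal(H/\Q)$ is trivial or a complex conjugation. The primes $\q\mid\ell$ then split completely in $H$. Let $\Sigma'$ be obtained by adding them to $\Sigma$.

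By Poitou--Tate duality, the image $\Lambda_\Sigma$ of $H^1(G_{K,\Sigma},M)$ in $\bigoplus_{\q\in\Sigma}H^1(K_\q,M)$ is its own annihilator, and so is $\Lambda_{\Sigma'}$. Since $\Lambda_{\Sigma'}\supset\Lambda_\Sigma\oplus0$, we get
$$\Lambda_{\Sigma'}=\Lambda_\Sigma\oplus P,\qquad P=P^\perp\subset\bigoplus_{\q\mid\ell}H^1(K_\q,M).$$
The space $P$ is $\Delta$-stable. A class of $H^1(G_{K,\Sigma'},M)$ that is unramified above $\ell$ is trivial there. So $P$ contains no nonzero unramified class, and the localization maps for $\Sigma$ and $\Sigma'$ have the same kernel. Therefore, if we replace $b$ by $b\ell$ and keep the conditions at $\Sigma$, the Selmer dimension increases by $\dim\big(P\cap\bigoplus_{\q\mid\ell}W_\q\big)$.

If $\ell\equiv2\pmod3$, the only $\Delta$-stable ramified line is $\langle\ell\rangle$. So $|S_a|$ and the dimension both increase by $1$. If $\ell\equiv1\pmod3$, then $P$ is the sum of a ramified line in $H^1(\Q_\ell,\theta_1)$ and its annihilator in $H^1(\Q_\ell,\theta_2)$. So $|S_a|$ increases by $2$, and by Step 1 we can make the dimension increase by $0$ or by $2$, as we wish.

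\emph{Step 4: $s=1$ and $i=0$.} Let $A$ be the Selmer group of dimension $h+1$ from Step 2, and let $A_0=\Hom(Cl(L),M)\subset A$. They cut out extensions $H_1\supset H_0$ of $L$, both Galois over $\Q$. The group $\Gal(H_1/H_0)=\langle\gamma\rangle$ has order $3$, and $\Gal(H_1/\Q)$ acts on it through $\theta_1$ or $\theta_2$. A Sylow $2$-subgroup of $\Gal(H_1/\Q)$ maps isomorphically onto $\Gal(L/\Q)$. It thus contains an involution $\tau$ that commutes with $\gamma$ and is nontrivial on $K$.

Take $b=\ell\nmid6d$ with Frobenius $\tau\gamma$, and keep the same $T_a$. Then $\q=\ell\OO_K$ is prime and has Frobenius $\gamma^2$. So $A$ maps onto the unramified line at $\q$, with kernel $A_0$. By global reciprocity, a class in the new Selmer group is orthogonal to this line at $\q$. It is therefore unramified at $\q$, and hence trivial there. So the new Selmer group is $A_0$.

Steps 2--4 give every value of $i$ for $s=0$ and $s=1$. Repeating Step 3 with primes $\ell\equiv1\pmod3$ gives every value for larger $s$. For even $s$ the primes used do not depend on $i$. All primes of $S_a$ split completely in $H_0$, so $h^3_{S_a(L)}=h$ throughout.
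\end{proof}

\noindent{\bf Example.} For $a=1025$ and $a=1373$, the table in \cite{jms} lists $(h^3_{S_a(L)},|S_a|)=(0,2)$ and $(2,1)$, and places $\dim\Sel^\phi(E_a/K)$ in $[0,5]$ and $[2,5]$ respectively. Theorem \ref{C} gives the values $2h_2+3$ and $2h_1+1$. With Theorem \ref{B}, the dimension is $3$ in both cases.

\subsection{The $3$-Selmer group and higher descents}

Let $\psi:G_K\to\OO^*$ give the action on $B$. Using $\OO^*=\mu_6\times(1+3\OO)$, write $\psi=\epsilon\kappa$. The abscissae of the points of order $3$ are the roots of $x(x^3+4a)$. So $K(E_a[3])=F$, and $\epsilon$ is a faithful character of $G=\Gal(F/K)$.

\begin{defn}\label{defW}
Make $\OO$ a $\Z[G]$-algebra through a faithful character $G\to\OO^*$. Let $\mu(F_v)$ be the group of roots of unity in $F_v$, and put
$$\cW_a=\Ker\Big(K_2\big(\OO_F[\tfrac1{6a}]\big)\otimes_{\Z[G]}\OO\longrightarrow\Big(\bigoplus_{v\mid6a}\mu(F_v)\Big)\otimes_{\Z[G]}\OO\Big).$$
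Here $a$ is scaled by a sixth power to be an integer, and the map is given by the Hilbert symbols.
\end{defn}

Another choice of character only conjugates the $\OO$-module structure.

Suppose next that $a\notin K^{*2}$. Let $H_\infty$ be the maximal unramified abelian pro-$3$ extension of $K(B)$, and put
$$\cG=\Gal(H_\infty/K),\qquad X=\Gal(H_\infty/K(B))=\varprojlim Cl\big(K(E_a[3^n])\big)\otimes\Z_3.$$
Let $X_\psi$ be the largest quotient of $X\otimes_{\Z_3}\OO$ on which $\cG$ acts through $\psi$. Fix $\iota\in\cG$ with $\psi(\iota)=-1$. For $\sigma\in\cG$, let $z(\sigma)\in X_\psi$ be the class of $\sigma\iota\sigma^{-1}\iota^{-1}$. In a decomposition group $\cG_\q$, choose $\sigma_\q$ such that $\psi(\sigma_\q)-1$ has the least possible valuation.

\begin{defn}
Let $Y_a$ be the quotient of $X_\psi$ by the closed submodule generated by the classes
$$z(\sigma)-\frac{\psi(\sigma)-1}{\psi(\sigma_\q)-1}\,z(\sigma_\q),\qquad\sigma\in\cG_\q,$$
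where $\q$ runs over the primes in $S\cup\{\p\}$ with $a\in K_\q^{*2}$.
\end{defn}

\begin{theorem}\label{higher}
Suppose that we are in one of the following situations:
\begin{enumerate}
\item $4a\notin K_\p^{*6}$, $Y=\cW_a$ and $n\in\{1,2\}$;
\item $a\notin K^{*2}$, $Y=Y_a$ and $n\ge1$.
\end{enumerate}
Put $\rho_n=\dim\phi^{n-1}Y/\phi^nY$. Then $r_n(\cS)\in\{\rho_n,\rho_n+1\}$ and $(-1)^{r_n(\cS)}=w(E_a)$.
\end{theorem}

Together with \eqref{r12}, part (1) is Theorem \ref{D}.

\begin{proof}
By Proposition \ref{parity}, it suffices to show that $r_n(\cR)=\rho_n$.

(1) Let $\eta$ be the $3$-adic cyclotomic character. The Weil pairing gives $\kappa\bar\kappa=\eta$. Since $\kappa\equiv\bar\kappa$ and $\kappa^3\equiv1$ modulo $\p^3$, we get $\kappa\equiv\eta^{-1}\pmod{\p^3}$. So the module $B'=(K_\p/\OO)(\epsilon\eta^{-1})$ satisfies $B'[\phi^3]\cong B[\phi^3]$. Let $\cR'\subset H^1(K,B')$ be the group of everywhere locally trivial classes.

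We claim that for $k=K$ and for every $k=K_\q$, the maps from $H^1(k,B[3])$ to $H^1(k,B)$ and to $H^1(k,B')$ have the same kernel. If $\epsilon$ is nontrivial on $G_k$, the invariants of $B$ and of $B'$ are killed by $\phi$. Both kernels then equal the kernel of the map to $H^1(k,B[\phi^3])$. By hypothesis this applies to $K$ and $K_\p$. If $\q\nmid3$ and $\epsilon$ is trivial on $G_{K_\q}$, then $B$ and $B'$ are unramified at $\q$ with finite invariants. Both kernels are then the unramified subgroup. The claim follows, and it implies that $\cR[3]\cong\cR'[3]$ as $\OO$-modules.

Let $\Sigma$ be the set of places dividing $6a\infty$. Outside $\Sigma$ the unramified cohomology of $B'$ vanishes. By Poitou--Tate duality, $\cR'$ is thus dual to
\begin{equation}\label{sha2}
\Ker\Big(H^2\big(G_{K,\Sigma},\OO(\epsilon^{-1}\eta^2)\big)\longrightarrow\bigoplus_{\q\in\Sigma}H^2\big(K_\q,\OO(\epsilon^{-1}\eta^2)\big)\Big).
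\end{equation}
We have $\OO(\epsilon^{-1}\eta^2)=\big(\mathrm{Ind}_F^K\Z_3(2)\big)\otimes_{\Z[G]}\OO$ for a suitable faithful character of $G$. The Galois groups in \eqref{sha2} have $3$-cohomological dimension at most $2$. So $H^2$ is right exact and commutes with $\otimes_{\Z[G]}\OO$. By Tate's theorem (\cite{ta}, see also \cite[VI.8]{we}),
$$H^2(G_{F,\Sigma},\Z_3(2))\cong K_2\big(\OO_F[\tfrac1{6a}]\big)\otimes\Z_3,\qquad H^2(F_v,\Z_3(2))\cong\mu(F_v)\otimes\Z_3,$$
and localization corresponds to the Hilbert symbol. Hence \eqref{sha2} is $\cW_a$, and $r_n(\cR)=r_n(\cR')=\rho_n$ for $n\le2$.

(2) A class in $\cR$ restricts to an unramified homomorphism on $G_{K(B)}$, so $\cR\subset H^1(\cG,B)$. As $\iota$ acts by $-1$, restriction identifies $H^1(\cG,B)$ with $\Hom_\OO(X_\psi,B)$. If a cocycle $\xi$ corresponds to the homomorphism $u$, then
$$u(z(\sigma))=2\xi(\sigma)+(\psi(\sigma)-1)\xi(\iota).$$
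So $u\circ z$ represents twice the class of $\xi$. Since $B$ is divisible, $u\circ z$ is a coboundary on $\cG_\q$ exactly when $u(z(\sigma))=\frac{\psi(\sigma)-1}{\psi(\sigma_\q)-1}u(z(\sigma_\q))$ for all $\sigma\in\cG_\q$.

The primes omitted from the definition of $Y_a$ impose no condition, because $H^1(\cG_\q,B)=0$ for them. Indeed, if $a\notin K_\q^{*2}$, the abelian group $\cG_\q$ contains an element acting as $-1$. At the other omitted primes $E_a$ has good reduction, and $\cG_\q$ is generated by a Frobenius element at which $\psi\ne1$. Therefore $\cR=\Hom_\OO(Y_a,B)$.
\end{proof}

\section{Applications}\label{apps}

\subsection{The cube sum problem}
Let $p=3$ and let $D>2$ be cube-free. The curve $x^3+y^3=D$ is isogenous to $E_{16D^2}$ over $\Q$, and $D$ is a sum of two rational cubes if and only if this curve has positive rank. The source of the following result is the genus theory of pure cubic fields, as in Gerth \cite{ge}. Related criteria for special $D$ are given by Das--Jha \cite{dj}.

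\begin{theorem}\label{cube}
Let $\rho$ be the $3$-rank of the class group of $\Q(\sqrt[3]D)$, and let $t$ be the number of primes of $K$ that ramify in $K(\sqrt[3]D)$. Then
$$\dim\Sel^\phi(E_{16D^2}/K)=\begin{cases}2\rho+3-t,&\text{if }\upsilon_3(D)\ne1,\\2\rho+3-t\pm1,&\text{if }\upsilon_3(D)=1.\end{cases}$$
In particular, if $\upsilon_3(D)\ne1$ and $D$ is a sum of two rational cubes, then $\rho\ge(t-1)/2$.
\end{theorem}

\begin{proof}
Here $F=K(\sqrt[3]D)$, the set $S$ consists of the primes dividing $D$, $\theta_1=\omega$ and $\theta_2=1$. So $s_1$ counts the primes $\ell\equiv1\pmod3$ dividing $D$, and $s'=s_2-s_1$ counts the other prime factors. We first show that $\rho=s_1+h_1$.

Let $A=Cl(F)\otimes\Z_3$, let $\sigma$ generate $\Gal(F/K)$, and put $\lambda=\sigma-\sigma^{-1}$. Superscripts $\pm$ denote eigenspaces of complex conjugation $c$. Since $1+\sigma+\sigma^2$ kills $A$, we have $\lambda^2=-3$ on $A$. Also $c\lambda=-\lambda c$. Hence
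$$\rho=\dim(A/3A)^+=\dim(A/\lambda A)^++\dim\big(A/(\lambda A+A^\sigma)\big)^-.$$
The first term is the dimension of the space of cubic Dirichlet characters that become unramified over $F$. Such a character is unramified at $3$, since the class of $D$ lies in the other eigenspace. It may ramify at any $\ell\equiv1\pmod3$ dividing $D$, and nowhere else. So the first term is $s_1$.

For the second term, send a $\sigma$-invariant class $[\mathfrak a]$ with $\mathfrak a^\lambda=(x)$ to $N_{F/K}(x)\in\OO_K^*/N_{F/K}\OO_F^*$. By Hilbert's Theorem 90, the kernel of this map is generated by the ramified primes. The map is $c$-invariant, as $c$ anticommutes with $\lambda$ and inverts $\OO_K^*$. So $(A^\sigma)^-$ is the minus part of the group generated by the ramified primes. A ramified prime above $3$ is fixed by $c$ and contributes nothing to it. Thus the second term is $h_1$.

If $D\equiv\pm1\pmod9$ or $9\mid D$, then $T=\{1\}$ and $t=2s_1+s'$. Theorem \ref{C} gives the dimension $3+2h_1-s'=2\rho+3-t$.

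Otherwise $T=\{2\}$, and by \eqref{dual} the dimension is $2\dim\Sel(\theta_1)-s'$. If $3\nmid D$, then $t=2s_1+s'+1$, and $W_3(\theta_1)$ is a line spanned by the nontrivial class $4a$. So $\Sel(\theta_1)=\Sel_U(\theta_1)$ has dimension $h_1+1$. If $\upsilon_3(D)=1$, then $t=2s_1+s'$ and $\dim\Sel(\theta_1)\in\{h_1+1,h_1+2\}$. Both cases give the stated value. The last assertion follows because the rank is at most $\dim\Sel^\phi(E_{16D^2}/K)-1$.
\end{proof}

When $\ell\equiv1\pmod 3$ and $2$ is a cube modulo $\ell$, the first descent carried out in \cite{jms} does not decide the cases $D=2\ell,2\ell^2$ of root number $+1$. The following criterion applies to them.

\begin{corollary}
Suppose that $D\not\equiv\pm1\pmod9$ and $w(E_{16D^2})=1$. If $\phi$ kills $\cW_{16D^2}$, then $D$ is not a sum of two rational cubes.
\end{corollary}

\begin{proof}
Theorem \ref{higher}(1) gives $r_2(\cS)=0$, so $\cS$ is finite.
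\end{proof}

\subsection{Class groups of cyclotomic fields}

\begin{corollary}
Let $p$ be an odd prime, and let $\rho^\pm$ be the $p$-ranks of the plus and minus parts of the class group of $K=\Q(\zeta_p)$. Then
$$\dim\Sel^\phi(J_{p^2/4}/K)=\frac{p-1}2+2\rho^+,\qquad\dim\Sel^\phi(J_{1/(4p^2)}/K)=2+2\rho^-.$$
In particular, Vandiver's conjecture holds for $p$ if and only if the first dimension is $(p-1)/2$.
\end{corollary}

\begin{proof}
In both cases $S=\{\p\}$, $F=K(\sqrt[p]p)$, $\theta_j=\omega^j$ and $s_j=[j=p-1]$. As $\p$ is principal, $\Sel_U=\langle p\rangle\oplus\Hom(Cl(K),M)$. So $h_j$ is the $p$-rank of the $\omega^j$-part of $Cl(K)$. For $m=2$ the set $T$ consists of the even $j$, and for $m=-2$ of the odd $j$. Now apply Theorem \ref{C}.
\end{proof}

\begin{thebibliography}{NSW}
\small
\bibitem[AK]{ak} Abhishek \& D. Kundu, Class groups and Selmer groups in special families, arXiv:2504.15428.
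\bibitem[BES]{bes} M. Bhargava, N. Elkies \& A. Shnidman, The average size of the $3$-isogeny Selmer groups of elliptic curves $y^2=x^3+k$, {\it J. London Math. Soc.} {\bf 101} (2020), 299--327.
\bibitem[BK]{bk} A. Brumer \& K. Kramer, The rank of elliptic curves, {\it Duke Math. J.} {\bf 44} (1977), 715--743.
\bibitem[Ca]{ca} J. W. S. Cassels, Arithmetic on curves of genus 1. VIII, {\it J. Reine Angew. Math.} {\bf 217} (1965), 180--199.
\bibitem[Ch]{ch} S. Chan, The $3$-isogeny Selmer groups of the elliptic curves $y^2=x^3+n^2$, arXiv:2211.06062.
\bibitem[CS]{cs} J. Coates \& R. Sujatha, Fine Selmer groups of elliptic curves over $p$-adic Lie extensions, {\it Math. Ann.} {\bf 331} (2005), 809--839.
\bibitem[DJ]{dj} S. Das \& S. Jha, On certain root number $1$ cases of the cube sum problem, arXiv:2508.05361.
\bibitem[DD]{dd} T. Dokchitser \& V. Dokchitser, On the Birch--Swinnerton-Dyer quotients modulo squares, {\it Ann. of Math.} {\bf 172} (2010), 567--596.
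\bibitem[Fa]{fa} D. K. Faddeev, Invariants of divisor classes for the curves $x^k(1-x)=y^l$ in an $l$-adic cyclotomic field, {\it Trudy Mat. Inst. Steklov} {\bf 64} (1961), 284--293.
\bibitem[Ge]{ge} F. Gerth III, On $3$-class groups of pure cubic fields, {\it J. Reine Angew. Math.} {\bf 278/279} (1975), 52--62.
\bibitem[JMS]{jms} S. Jha, D. Majumdar \& P. Shingavekar, $3$-Selmer groups, ideal class groups and the cube sum problem, arXiv:2207.12487.
\bibitem[KS]{ks} P. Koymans \& A. Smith, Sums of rational cubes and the $3$-Selmer group, arXiv:2405.09311.
\bibitem[Li]{li} C. Li, $2$-Selmer groups, $2$-class groups and rational points on elliptic curves, {\it Trans. Amer. Math. Soc.} {\bf 371} (2019), 4631--4653.
\bibitem[MR]{mr} B. Mazur \& K. Rubin, Ranks of twists of elliptic curves and Hilbert's tenth problem, {\it Invent. Math.} {\bf 181} (2010), 541--575.
\bibitem[Mi]{mi} J. S. Milne, {\it Arithmetic Duality Theorems}, 2nd ed., BookSurge (2006).
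\bibitem[NSW]{nsw} J. Neukirch, A. Schmidt \& K. Wingberg, {\it Cohomology of Number Fields}, 2nd ed., Springer (2008).
\bibitem[PS]{ps} D. Prasad \& S. Shekhar, Relating the Tate--Shafarevich group of an elliptic curve with the class group, {\it Pacific J. Math.} {\bf 312} (2021), 203--218.
\bibitem[Qi]{qi} H. Qin, Congruent numbers, quadratic forms and $K_2$, {\it Math. Ann.} {\bf 383} (2022), 1647--1686.
\bibitem[Sa]{sa} P. Satg\'e, Groupes de Selmer et corps cubiques, {\it J. Number Theory} {\bf 23} (1986), 294--317.
\bibitem[Sc1]{sc1} E. F. Schaefer, Class groups and Selmer groups, {\it J. Number Theory} {\bf 56} (1996), 79--114.
\bibitem[Sc2]{sc2} E. F. Schaefer, Computing a Selmer group of a Jacobian using functions on the curve, {\it Math. Ann.} {\bf 310} (1998), 447--471.
\bibitem[Sh]{sh} J. Shu, Root numbers and Selmer groups for the Jacobian varieties of Fermat curves, arXiv:1809.09285.
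\bibitem[St1]{st1} M. Stoll, On the arithmetic of the curves $y^2=x^\ell+A$ and their Jacobians, {\it J. Reine Angew. Math.} {\bf 501} (1998), 171--189.
\bibitem[St2]{st2} M. Stoll, On the arithmetic of the curves $y^2=x^\ell+A$, II, {\it J. Number Theory} {\bf 93} (2002), 183--206.
\bibitem[Ta]{ta} J. Tate, Relations between $K_2$ and Galois cohomology, {\it Invent. Math.} {\bf 36} (1976), 257--274.
\bibitem[Wa]{wa} P. Wang, Bounding Selmer groups of superelliptic Jacobians via class groups, arXiv:2609.02173.
\bibitem[We]{we} C. Weibel, {\it The $K$-book}, Grad. Stud. Math. {\bf 145}, Amer. Math. Soc. (2013).
\bibitem[Wu]{wu} C. Wuthrich, The fine Tate--Shafarevich group, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 142} (2007), 1--12.
\end{thebibliography}
\end{document}
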